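\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mk}{MK}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sliced optimal transport: a short proof]{Sliced optimal transport: a short proof of the Kitagawa--Takatsu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kitagawa and Takatsu on the sliced Monge--Kantorovich metrics. Completeness, topological equivalence with the classical metrics, and existence of barycenters all follow from one moment inequality, and duality follows from a finite partition of unity. Bi-Lipschitz equivalence with the classical metrics is disproved, for all exponents and all dimensions $n\geq 2$ at once, by splitting a circle into two concentric circles. A discrete version of the same example shows that the max-sliced spaces are not geodesic when $p>1$, a case in which the original argument has a gap.
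\end{abstract}
\maketitle

\section{Introduction}
Let $n\in\N$ and $1\leq p<\infty$. We write $\Pp(\R^n)$ for the set of Borel probability measures $\mu$ on $\R^n$ such that
\[
m(\mu):=\Big(\int_{\R^n}|x|^p\,d\mu(x)\Big)^{1/p}<\infty .
\]
This set carries the \emph{$p$-Monge--Kantorovich metric}
\[
\mk_p^{\R^n}(\mu,\nu):=\inf_\gamma\Big(\int_{\R^n\times\R^n}|x-y|^p\,d\gamma(x,y)\Big)^{1/p},
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Sliced metrics compare two measures through their one-dimensional projections instead. Let $\sigma$ be the uniform probability measure on $\Sp^{n-1}$. For $\omega\in\Sp^{n-1}$, let $\mu^\omega$ be the pushforward of $\mu$ under $x\mapsto\langle x,\omega\rangle$, and put
\[
D_\omega(\mu,\nu):=\mk_p^\R(\mu^\omega,\nu^\omega).
\]

\begin{definition}[\cite{KT}]
For $1\leq q\leq\infty$, the \emph{sliced $(p,q)$-Monge--Kantorovich metric} on $\Pp(\R^n)$ is
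\[
\mk_{p,q}(\mu,\nu):=\|D_\bullet(\mu,\nu)\|_{L^q(\sigma)}.
\]
\end{definition}

The choices $q=p$ and $q=\infty$ give the sliced and the max-sliced Wasserstein metric. Two more pieces of terminology are needed for the statement. A curve $(\mu_\tau)_{\tau\in[0,1]}$ is a \emph{minimal geodesic} for a metric $d$ if $d(\mu_\tau,\mu_{\tau'})\leq|\tau-\tau'|\,d(\mu_0,\mu_1)$ for all $\tau,\tau'$, and a metric space is \emph{geodesic} if every two points are the ends of such a curve. Next, with $C_b(\R)$ carrying the supremum norm, set
\begin{align*}
\mathcal A_p&:=\{(\Phi,\Psi)\in C(\Sp^{n-1};C_b(\R))^2\mid -\Phi_\omega(t)-\Psi_\omega(s)\leq|t-s|^p\text{ for all }\omega,t,s\},\\
\mathcal Z_{r'}&:=\{\zeta\in C(\Sp^{n-1})\mid \zeta>0,\ \|\zeta\|_{L^{r'}(\sigma)}\leq1\}.
\end{align*}

\begin{maintheorem}
The following hold for all $n\in\N$, $1\leq p<\infty$ and $1\leq q\leq\infty$.
\begin{enumerate}
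\item\label{m:complete} $\mk_{p,q}$ is a complete and separable metric on $\Pp(\R^n)$.
\item\label{m:top} $\mk_{p,q}$ and $\mk_p^{\R^n}$ induce the same topology.
\item\label{m:lip} If $n\geq2$, then $\mk_{p,q}$ and $\mk_p^{\R^n}$ are not bi-Lipschitz equivalent.
\item\label{m:geo} $(\Pp(\R^n),\mk_{p,q})$ is geodesic exactly when $p=1$ or $n=1$.
\item\label{m:bary} Given $\mu_1,\dots,\mu_K\in\Pp(\R^n)$, weights $\lambda_1,\dots,\lambda_K>0$ with sum $1$, and $\kappa\geq0$, the function
\[
B(\nu):=\sum_{k=1}^K\lambda_k\mk_{p,q}(\mu_k,\nu)^\kappa
\]
attains its minimum on $\Pp(\R^n)$.
\item\label{m:dual} Let $p\leq q$, and let $r'$ be the H\"older conjugate of $r:=q/p$. For all $\mu,\nu\in\Pp(\R^n)$,
\[
\mk_{p,q}(\mu,\nu)^p=\sup_{\substack{(\Phi,\Psi)\in\mathcal A_p\\ \zeta\in\mathcal Z_{r'}}}\ \int_{\Sp^{n-1}}\zeta(\omega)\Big(-\int_\R\Phi_\omega\,d\mu^\omega-\int_\R\Psi_\omega\,d\nu^\omega\Big)d\sigma(\omega).
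\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
This contains the Main Theorem of Kitagawa and Takatsu \cite{KT}. There, \eqref{m:bary} assumes $p\leq q$, and for $q=\infty$ assertion \eqref{m:lip} assumes that $(n,p)=(2,1)$, or that $n\geq3$ and $p<n/2$. The remaining cases of \eqref{m:lip} were settled in \cite{Hopper}; see also \cite{Zighem}. The contribution of this paper is the proof.
\end{remark}

\subsection*{Literature}
Bayraktar and Guo \cite{BG} proved \eqref{m:top} for $q=p$ and $q=\infty$, and the continuity argument in Lemma~\ref{lem:basic} is theirs. For $p=q=2$, Park and Slep\v{c}ev \cite{PS} deduced completeness from weak lower semicontinuity and weak compactness of balls, and \cite{KT} obtains barycenters in the same way when $p\leq q$. We follow this scheme. The moment inequality \eqref{eq:moment} makes it work for all $p$ and $q$ and also gives \eqref{m:top}, so no almost everywhere convergent subsequences, choices of bases, or tail estimates are needed.

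The proofs of non-equivalence in \cite{BG,KT} compare convergence rates of empirical measures; in \cite{KT} they rest on the Ajtai--Koml\'os--Tusn\'ady theorem and on sampling bounds for the sliced metrics. For $p>1$, Hopper \cite{Hopper} found an elementary example, a circle with a small atom at its center, but he relies on \cite{KT} for $p=1$. Deterministic examples covering $p=1$ appear in the work on sharp H\"older exponents by Carlier, Figalli, M\'erigot and Wang \cite{CFMW}, Niles-Weed and Shkrob \cite{NWS}, and Zighem \cite{Zighem}. They give much more than non-equivalence, and they use moment-matching perturbations, packings of directions, or oscillatory integrals. Our example uses Hopper's circle together with the idea, present in \cite{CFMW,NWS}, of spreading a measure on a hypersurface in the normal direction. Symmetric splittings of measures on the line are studied in \cite{Aussedat}. Since we need no rate, one first-order Taylor expansion handles every $n$, $p$ and $q$.

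For \eqref{m:geo}, the starting observation is from \cite{KT}: suitable projections of a geodesic lie on one-dimensional geodesics. When $q<\infty$ we apply it to two measures with two atoms each; as we recall it, this is the configuration used in \cite{PS} for $p=q=2$. When $q=\infty$, the proof in \cite{KT} finds all maximizing directions for an explicit pair by a long computation. That pair does not suffice (Remark~\ref{rem:gap}), and we know of no other proof of this case. We deduce it from the example for \eqref{m:lip}, without locating any maximizing direction. The step which allows this, Proposition~\ref{prop:rigid}, is close in spirit to the result of \cite{PS} that $\mk_{2,2}$ behaves like a multiple of $\mk_2^{\R^n}$ near discrete measures.

Finally, \cite{KT} proves \eqref{m:dual} using Michael's selection lemma \cite{Michael} and continuity properties of $c$-transforms. We use directly the partition of unity that underlies Michael's lemma. Averaging both potentials, instead of only one, removes the need for $c$-transforms.

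\section{Proofs of the main results}
Apart from textbook measure theory, including the theorems of Prokhorov and Cram\'er--Wold, we use only the following classical facts. For $\alpha\in\Pp(\R)$, let $F_\alpha$ be its distribution function and $Q_\alpha(u):=\inf\{t\mid F_\alpha(t)\geq u\}$, $0<u<1$, its quantile function. The function $Q_\alpha$ is nondecreasing and left-continuous, and it pushes Lebesgue measure forward to $\alpha$. If $\alpha_j\to\alpha$ weakly, then $Q_{\alpha_j}\to Q_\alpha$ almost everywhere.

\begin{theorem}[{\cite[Theorems 5.10, 6.9, 6.18]{Villani}, \cite[Proposition 2.17]{Santambrogio}}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item[(a)] $(\Pp(\R^n),\mk_p^{\R^n})$ is a separable metric space, in which $\mu_j\to\mu$ if and only if $\mu_j\to\mu$ weakly and $m(\mu_j)\to m(\mu)$.
\item[(b)] For $\alpha,\beta\in\Pp(\R)$ we have $\mk_p^\R(\alpha,\beta)=\|Q_\alpha-Q_\beta\|_{L^p(0,1)}$. For $p=1$ this also equals $\|F_\alpha-F_\beta\|_{L^1(\R)}$.
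\item[(c)] For $\alpha,\beta\in\Pp(\R)$, $\mk_p^\R(\alpha,\beta)^p$ is the supremum of $-\int\phi\,d\alpha-\int\psi\,d\beta$ over all \emph{admissible} pairs, that is, $\phi,\psi\in C_b(\R)$ with $-\phi(t)-\psi(s)\leq|t-s|^p$ for all $t,s$.
\end{enumerate}
\end{theorem}

Our one preparatory lemma carries all the work for \eqref{m:complete}, \eqref{m:top} and \eqref{m:bary}.

\begin{lemma}\label{lem:basic}
Let $\mu,\nu\in\Pp(\R^n)$ and $c:=\int|\langle e_1,\omega\rangle|^p\,d\sigma(\omega)>0$.
\begin{enumerate}
\item[(i)] The function $\omega\mapsto D_\omega(\mu,\nu)$ is continuous, and
\[
\mk_{p,q}(\mu,\nu)\leq\mk_{p,\infty}(\mu,\nu)=\max_\omega D_\omega(\mu,\nu)\leq\mk_p^{\R^n}(\mu,\nu).
\]
\item[(ii)] We have
\begin{equation}\label{eq:moment}
c\,|m(\mu)^p-m(\nu)^p|\leq p\max\{m(\mu),m(\nu)\}^{p-1}\mk_{p,q}(\mu,\nu).
\end{equation}
\item[(iii)] If $\mk_{p,q}(\mu_j,\delta_0)$ is bounded, then so is $m(\mu_j)$, and a subsequence $(\mu_{j_\ell})$ converges weakly to some $\mu_\infty\in\Pp(\R^n)$ with
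\[
\mk_{p,q}(\nu,\mu_\infty)\leq\liminf_{\ell\to\infty}\mk_{p,q}(\nu,\mu_{j_\ell})\quad\text{for every }\nu\in\Pp(\R^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coupling $x\mapsto(\langle x,\omega\rangle,\langle x,\omega'\rangle)$ gives $\mk_p^\R(\mu^\omega,\mu^{\omega'})\leq m(\mu)|\omega-\omega'|$, and continuity follows from the triangle inequality. Projecting a coupling of $\mu$ and $\nu$ does not increase its cost, so $D_\omega\leq\mk_p^{\R^n}$.

(ii) The function $N_\mu(\omega):=D_\omega(\mu,\delta_0)=\|\langle\cdot,\omega\rangle\|_{L^p(\mu)}$ is at most $m(\mu)$. By Fubini's theorem and rotation invariance, $\int N_\mu^p\,d\sigma=c\,m(\mu)^p$. Since $|N_\mu(\omega)-N_\nu(\omega)|\leq D_\omega(\mu,\nu)$,
\[
|N_\mu(\omega)^p-N_\nu(\omega)^p|\leq p\max\{m(\mu),m(\nu)\}^{p-1}D_\omega(\mu,\nu).
\]
Integrate this and use $\|\cdot\|_{L^1(\sigma)}\leq\|\cdot\|_{L^q(\sigma)}$.

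(iii) With $\nu=\delta_0$, inequality \eqref{eq:moment} gives $c\,m(\mu_j)\leq p\mk_{p,q}(\mu_j,\delta_0)$. So the moments are bounded, and Prokhorov's theorem gives a weakly convergent subsequence with limit $\mu_\infty\in\Pp(\R^n)$. All its projections converge weakly. Hence Theorem~\ref{thm:classical}(b) and Fatou's lemma yield $D_\omega(\nu,\mu_\infty)\leq\liminf_\ell D_\omega(\nu,\mu_{j_\ell})$ for every $\omega$. Conclude by Fatou's lemma in $\omega$ if $q<\infty$, and by maximizing in $\omega$ if $q=\infty$.
\end{proof}

\subsection{Completeness and separability}
\begin{proof}[Proof of Main Theorem \eqref{m:complete}]
Symmetry and the triangle inequality are inherited from $\mk_p^\R$ and the $L^q$ norm. If $\mk_{p,q}(\mu,\nu)=0$, then by continuity $\mu^\omega=\nu^\omega$ for every $\omega$, so $\mu=\nu$ by the Cram\'er--Wold theorem. Separability follows from $\mk_{p,q}\leq\mk_p^{\R^n}$ and Theorem~\ref{thm:classical}(a). A Cauchy sequence $(\mu_j)$ is bounded, so Lemma~\ref{lem:basic}(iii) provides $\mu_\infty\in\Pp(\R^n)$ with
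\[
\mk_{p,q}(\mu_k,\mu_\infty)\leq\liminf_{\ell\to\infty}\mk_{p,q}(\mu_k,\mu_{j_\ell})\xrightarrow{k\to\infty}0.\qedhere
\]
\end{proof}

\subsection{Equivalence of the topologies}
\begin{proof}[Proof of Main Theorem \eqref{m:top}]
One direction is Lemma~\ref{lem:basic}(i). For the other, let $\mk_{p,q}(\mu_j,\mu)\to0$. By Lemma~\ref{lem:basic}(iii) with $\nu=\mu$, every subsequence has a further subsequence converging weakly to a measure at distance zero from $\mu$. Thus $\mu_j\to\mu$ weakly. The moments $m(\mu_j)$ are bounded, so \eqref{eq:moment} gives $m(\mu_j)\to m(\mu)$. Now apply Theorem~\ref{thm:classical}(a).
\end{proof}

\subsection{Failure of bi-Lipschitz equivalence}
Let $n\geq2$. Identify $\R^2$ with the span of $e_1,e_2$, let $\Sp^1$ be its unit circle, and let $P$ be the orthogonal projection onto $\R^2$. For $\omega\in\Sp^{n-1}$ write $P\omega=a\omega'$ with $0\leq a\leq1$ and $\omega'\in\Sp^1$. Then $\langle Px,\omega\rangle=a\langle x,\omega'\rangle$, so $D_\omega(P_\sharp\mu,P_\sharp\nu)=aD_{\omega'}(\mu,\nu)$. Therefore
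\begin{equation}\label{eq:plane}
\mk_{p,\infty}(P_\sharp\mu,P_\sharp\nu)=\max_{\omega\in\Sp^1}D_\omega(\mu,\nu)\leq\mk_{p,\infty}(\mu,\nu).
\end{equation}

Let $U$ be uniformly distributed on $\Sp^1$, and let $S$ be an independent uniform sign. For $0\leq\eps<1$, define
\[
\eta_\eps:=\text{the law of }(1+\eps S)U .
\]
Thus $\eta_\eps$ is obtained by splitting the unit circle into the circles of radii $1\pm\eps$. Every point has to move by $\eps$, but in each projection the two motions cancel to first order.

\begin{lemma}\label{lem:circle}
We have $\mk_p^{\R^n}(\eta_0,\eta_\eps)\geq\eps$, while $\mk_{p,\infty}(\eta_0,\eta_\eps)=o(\eps)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The first claim holds because the two supports are at distance $\eps$. Let $F_\eps$ and $Q_\eps$ be the distribution and quantile functions of $(1+\eps S)\langle U,e_1\rangle$. By \eqref{eq:plane} and rotation invariance,
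\[
\mk_{p,\infty}(\eta_0,\eta_\eps)=\|Q_\eps-Q_0\|_{L^p(0,1)}.
\]
Since $|\eps S\langle U,e_1\rangle|\leq\eps$, we have $F_0(t-\eps)\leq F_\eps(t)\leq F_0(t+\eps)$ for all $t$, and hence $|Q_\eps-Q_0|\leq\eps$. By dominated convergence, it remains to show that $Q_\eps(u)-Q_0(u)=o(\eps)$ for each fixed $u\in(0,1)$.

On $(-1,1)$ the function $F_0(t)=1-\pi^{-1}\arccos t$ is smooth with positive derivative. Put $t:=Q_0(u)\in(-1,1)$, so that $F_0(t)=u$. For fixed $a\in\R$ we have $(t+a\eps)/(1\pm\eps)=t+(a\mp t)\eps+O(\eps^2)$, whence
\[
F_\eps(t+a\eps)=\frac12F_0\Big(\frac{t+a\eps}{1+\eps}\Big)+\frac12F_0\Big(\frac{t+a\eps}{1-\eps}\Big)=u+aF_0'(t)\eps+O(\eps^2).
\]
So for every $a>0$ and all small $\eps$ we get $F_\eps(t-a\eps)<u<F_\eps(t+a\eps)$, which implies $|Q_\eps(u)-t|\leq a\eps$.
\end{proof}

\begin{proof}[Proof of Main Theorem \eqref{m:lip}]
Since $\mk_{p,q}\leq\mk_{p,\infty}$, Lemma~\ref{lem:circle} shows that the ratio $\mk_{p,q}(\eta_0,\eta_\eps)/\mk_p^{\R^n}(\eta_0,\eta_\eps)$ tends to $0$.
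\end{proof}

After a dilation, the same example shows that equivalence fails among the measures supported in any given ball.

\subsection{Existence and non-existence of geodesics}
For $p>1$ the space $L^p(0,1)$ is strictly convex. By Theorem~\ref{thm:classical}(b), the equality $\mk_p^\R(\alpha_0,\alpha)+\mk_p^\R(\alpha,\alpha_1)=\mk_p^\R(\alpha_0,\alpha_1)$ then forces
\begin{equation}\label{eq:segment}
Q_\alpha=(1-s)Q_{\alpha_0}+sQ_{\alpha_1}\quad\text{for some }s\in[0,1],
\end{equation}
first almost everywhere, and then everywhere by left-continuity.

The next proposition says that a max-sliced geodesic between symmetric discrete measures must move particles along straight lines, and so is no shortcut.

\begin{proposition}\label{prop:rigid}
Let $p>1$ and $n\geq2$. Let $\mu_0,\mu_1$ be finitely supported in $\R^2\subset\R^n$ and invariant under the rotation of $\R^2$ by $\pi/2$. If they are joined by a minimal geodesic $(\mu_\tau)$ for $\mk_{p,\infty}$, then
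\[
\mk_p^{\R^n}(\mu_0,\mu_1)\leq2\mk_{p,\infty}(\mu_0,\mu_1).
\]
\end{proposition}

\begin{proof}
Put $L:=\mk_{p,\infty}(\mu_0,\mu_1)$. By \eqref{eq:plane} we may replace $\mu_\tau$ by $P_\sharp\mu_\tau$, and so assume that every $\mu_\tau$ is supported in $\R^2$. Also by \eqref{eq:plane}, $D_\omega(\mu_0,\mu_1)=L$ for some $\omega\in\Sp^1$, and by symmetry the same holds for the perpendicular direction. Rotating the plane, we may take these two directions to be $e_1$ and $e_2$.

\emph{The geodesic lives on a moving grid.} For $i=1,2$, let $Q^i_\tau$ be the quantile function of $\mu_\tau^{e_i}$. We have $D_{e_i}(\mu_0,\mu_\tau)\leq\tau L$ and $D_{e_i}(\mu_\tau,\mu_1)\leq(1-\tau)L$. Both are equalities, because $D_{e_i}(\mu_0,\mu_1)=L$. Hence \eqref{eq:segment} gives
\[
Q^i_\tau=(1-\tau)Q^i_0+\tau Q^i_1 .
\]
Let $\Gamma_i$ be the set of affine functions $\tau\mapsto Q^i_\tau(u)$, for $u\in(0,1)$. It is finite, since $Q^i_0$ and $Q^i_1$ take finitely many values. Since both are nondecreasing, distinct members of $\Gamma_i$ differ at every $\tau\in(0,1)$. So $\Gamma:=\Gamma_1\times\Gamma_2$ is a finite family of affine paths $z=(z_1,z_2)$ in $\R^2$ that do not collide for $0<\tau<1$, and
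\begin{equation}\label{eq:grid}
\mu_\tau=\sum_{z\in\Gamma}w_z(\tau)\,\delta_{z(\tau)},\qquad 0<\tau<1,
\end{equation}
with uniquely determined weights $w_z(\tau)\geq0$.

\emph{The weights are constant.} Fix $\tau\in(0,1)$ and choose $\omega\in\Sp^1$ so that the numbers $\langle z(\tau),\omega\rangle$, $z\in\Gamma$, are distinct. There are $\ell>0$ and a neighborhood $I\subset(0,1)$ of $\tau$ such that the sets $\{\langle z(\tau'),\omega\rangle\mid\tau'\in I\}$, $z\in\Gamma$, are at mutual distance at least $\ell$. For $\tau'\in I$, any coupling of $\mu_\tau^\omega$ and $\mu_{\tau'}^\omega$ must carry mass at least $|w_z(\tau')-w_z(\tau)|$ into or out of the set belonging to $z$. Thus
\[
\ell^p\,|w_z(\tau')-w_z(\tau)|\leq D_\omega(\mu_\tau,\mu_{\tau'})^p\leq L^p|\tau'-\tau|^p .
\]
As $p>1$, the derivative of $w_z$ at $\tau$ exists and is zero. So each $w_z$ is constant on $(0,1)$.

\emph{Conclusion.} Both sides of \eqref{eq:grid} are now continuous on $[0,1]$ for $\mk_{p,\infty}$, so the identity extends to $\tau=0,1$. Hence $\sum_zw_z\delta_{(z(0),z(1))}$ is a coupling of $\mu_0$ and $\mu_1$. For $a\in\Gamma_i$, the total weight of the paths $z$ with $z_i=a$ is $\mu_{1/2}^{e_i}(\{a(1/2)\})$. This is the Lebesgue measure of the set of $u$ for which $\tau\mapsto Q^i_\tau(u)$ equals $a$. Therefore
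\[
\sum_{z\in\Gamma}w_z|z_i(1)-z_i(0)|^p=\int_0^1|Q^i_1-Q^i_0|^p\,du=L^p,\qquad i=1,2,
\]
and Minkowski's inequality gives $\mk_p^{\R^n}(\mu_0,\mu_1)\leq2L$.
\end{proof}

\begin{proof}[Proof of Main Theorem \eqref{m:geo}]
If $p=1$, the formula with distribution functions in Theorem~\ref{thm:classical}(b) shows that $\mu_\tau:=(1-\tau)\mu_0+\tau\mu_1$ satisfies $D_\omega(\mu_\tau,\mu_{\tau'})=|\tau-\tau'|D_\omega(\mu_0,\mu_1)$ for all $\omega$. So it is a minimal geodesic. If $n=1$, then $\mk_{p,q}=\mk_p^\R$, and linear interpolation of quantile functions gives a minimal geodesic. From now on let $p>1$ and $n\geq2$.

\emph{The case $q=\infty$.} By Lemma~\ref{lem:circle}, we can fix $\eps\in(0,1)$ with $\mk_{p,\infty}(\eta_0,\eta_\eps)<\eps/2$. Define $\eta_0^N$ and $\eta_\eps^N$ like $\eta_0$ and $\eta_\eps$, but with $U$ uniform on $4N$ equally spaced points of $\Sp^1$. As $N\to\infty$ they converge to $\eta_0$ and $\eta_\eps$ in $\mk_p^{\R^n}$, hence in $\mk_{p,\infty}$. Their supports are still at distance $\eps$, so for large $N$
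\[
2\mk_{p,\infty}(\eta_0^N,\eta_\eps^N)<\eps\leq\mk_p^{\R^n}(\eta_0^N,\eta_\eps^N).
\]
By Proposition~\ref{prop:rigid}, no minimal geodesic joins $\eta_0^N$ and $\eta_\eps^N$.

\emph{The case $q<\infty$.} Let $\mu_0:=\frac12(\delta_{e_1}+\delta_{-e_1})$ and $\mu_1:=\frac12(\delta_{e_2}+\delta_{-e_2})$, and suppose that $\mu$ is the midpoint of a minimal geodesic between them. The continuous function $D_\bullet(\mu_0,\mu)+D_\bullet(\mu,\mu_1)$ is pointwise at least $D_\bullet(\mu_0,\mu_1)$, and its $L^q$ norm is no larger. As $q<\infty$, the two functions agree everywhere. By \eqref{eq:segment}, for every $\omega=(\omega_1,\dots,\omega_n)\in\Sp^{n-1}$,
\[
\mu^\omega=\tfrac12(\delta_{\rho(\omega)}+\delta_{-\rho(\omega)})\quad\text{with $\rho(\omega)$ between $|\omega_1|$ and $|\omega_2|$.}
\]
Fix $x$ in the support of $\mu$; then $|\langle x,\omega\rangle|=\rho(\omega)$ for all $\omega$. Taking $\omega=e_i$ for $i\geq3$ gives $x_i=0$, and taking $\omega=(e_1\pm e_2)/\sqrt2$ gives $|x_1+x_2|=|x_1-x_2|=1$. Hence $x\in\{\pm e_1,\pm e_2\}$. So either $\rho(\omega)=|\omega_1|$ for all $\omega$, or $\rho(\omega)=|\omega_2|$ for all $\omega$. This means $\mu=\mu_0$ or $\mu=\mu_1$, which is impossible for a midpoint.
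\end{proof}

\begin{remark}\label{rem:gap}
The arXiv text of \cite{KT} takes $\mu_0$ uniform on the four points $(\pm1,\pm1)$ and $\mu_1$ uniform on $(\pm b,0)$, $(0,\pm b)$, with $b=2-\sqrt2$. It confines the support of a midpoint to the intersection of two sets $E$ and $E'$, which are said to be disjoint. However, $(\frac{1+b}2,\frac12)$ lies in both. In fact, for $p=2$ and $q=\infty$ this pair is joined by a minimal geodesic. To see this, send each atom of $\mu_0$ in equal parts to the two nearest atoms of $\mu_1$. The displacement $V$ is uniform on the eight vectors $(\pm1,\pm(1-b))$ and $(\pm(1-b),\pm1)$. So for every $\omega$,
\[
\mathbb E\langle V,\omega\rangle^2\leq\tfrac12\big(1+(1-b)^2\big)=D_{e_1}(\mu_0,\mu_1)^2\leq\mk_{2,\infty}(\mu_0,\mu_1)^2,
\]
and moving the particles at constant velocity gives a minimal geodesic. We have not checked whether other versions of \cite{KT} change this step. As shown above, the statement itself is correct.
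\end{remark}

\subsection{Barycenters}
\begin{proof}[Proof of Main Theorem \eqref{m:bary}]
For $\kappa=0$ the function $B$ is constant, so let $\kappa>0$. A minimizing sequence $(\nu_j)$ is bounded for $\mk_{p,q}$, because $\lambda_1\mk_{p,q}(\mu_1,\nu_j)^\kappa\leq B(\nu_j)$. Lemma~\ref{lem:basic}(iii) gives a subsequence and $\nu_\infty\in\Pp(\R^n)$ with
\[
B(\nu_\infty)\leq\sum_{k=1}^K\lambda_k\liminf_{\ell\to\infty}\mk_{p,q}(\mu_k,\nu_{j_\ell})^\kappa\leq\liminf_{\ell\to\infty}B(\nu_{j_\ell})=\inf B.\qedhere
\]
\end{proof}

\subsection{The dual problem}
\begin{proof}[Proof of Main Theorem \eqref{m:dual}]
The function $g(\omega):=D_\omega(\mu,\nu)^p$ is continuous and nonnegative, and
\begin{equation}\label{eq:Lr}
\mk_{p,q}(\mu,\nu)^p=\|g\|_{L^r(\sigma)}=\sup_{\zeta\in\mathcal Z_{r'}}\int\zeta g\,d\sigma .
\end{equation}
Indeed, if $r=1$ the supremum is attained at $\zeta\equiv1$. If $r>1$, then $r'<\infty$, so $\mathcal Z_{r'}$ is dense in the nonnegative part of the unit ball of $L^{r'}(\sigma)$, and \eqref{eq:Lr} is the usual dual formula for the $L^r$ norm.

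For $\phi,\psi\in C_b(\R)$, put $J_\omega(\phi,\psi):=-\int\phi\,d\mu^\omega-\int\psi\,d\nu^\omega$. This is linear in $(\phi,\psi)$ and jointly continuous in $(\omega,\phi,\psi)$. By Theorem~\ref{thm:classical}(c), $J_\omega(\Phi_\omega,\Psi_\omega)\leq g(\omega)$ whenever $(\Phi,\Psi)\in\mathcal A_p$. With \eqref{eq:Lr}, this shows that the supremum in \eqref{m:dual} is at most $\mk_{p,q}(\mu,\nu)^p$.

Conversely, let $\eps>0$. By Theorem~\ref{thm:classical}(c), the open sets $\{\omega\mid J_\omega(\phi,\psi)>g(\omega)-\eps\}$, with $(\phi,\psi)$ admissible, cover $\Sp^{n-1}$. Choose a finite subcover, given by pairs $(\phi_i,\psi_i)$, and a continuous partition of unity $(\chi_i)$ subordinate to it. Set
\[
\Phi_\omega:=\sum_i\chi_i(\omega)\phi_i,\qquad\Psi_\omega:=\sum_i\chi_i(\omega)\psi_i .
\]
Convex combinations of admissible pairs are admissible, so $(\Phi,\Psi)\in\mathcal A_p$. By linearity, $J_\omega(\Phi_\omega,\Psi_\omega)\geq g(\omega)-\eps$ for every $\omega$. Each $\zeta\in\mathcal Z_{r'}$ has $\int\zeta\,d\sigma\leq1$, so
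\[
\int\zeta(\omega)J_\omega(\Phi_\omega,\Psi_\omega)\,d\sigma(\omega)\geq\int\zeta g\,d\sigma-\eps .
\]
Take the supremum over $\zeta$, use \eqref{eq:Lr}, and let $\eps\to0$.
\end{proof}

\end{document}
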